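# Global solutions of the Oldroyd-B system with large vertical velocity, large stress and arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Zi proved global well-posedness of the incompressible Oldroyd-B system in critical Besov spaces when three quantities are small: the horizontal velocity, the stress, and the product of the coupling parameter with the vertical velocity. We remove the third condition and replace the second by a condition on the horizontal part of the elastic force. We then prove global existence near parallel flows of arbitrary amplitude. This second result holds for all values of the coupling parameter and of the Reynolds and Weissenberg numbers. It covers every slip parameter in dimension two, and the upper-convected model in every dimension.

## 1. Introduction and results

On $\mathbb R^d$, $d\ge2$, consider

$$
\begin{cases}
\mathrm{Re}\,(u_t+u\cdot\nabla u)-(1-\omega)\Delta u+\nabla\Pi=\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
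\mathrm{We}\,(\tau_t+u\cdot\nabla\tau+g)+\tau=2\omega D,\qquad g=\tau W-W\tau-\alpha(D\tau+\tau D).
\end{cases}\tag{1}
$$

Here $\omega\in(0,1)$, $\alpha\in[-1,1]$, and $D,W$ are the symmetric and antisymmetric parts of $\nabla u=(\partial_ju^i)_{ij}$. The value $\alpha=1$ gives the upper-convected model, which is Oldroyd-B proper.

Rescaling time by $\mathrm{We}$ and length by $\sqrt{\mathrm{We}/\mathrm{Re}}$ reduces (1) to $\mathrm{Re}=\mathrm{We}=1$, which we assume. For the general case, multiply the critical norms of $u$ by $\mathrm{Re}$ and those of $\tau$ by $\mathrm{We}$.

Write $x=(x_h,x_d)$, $u=(u^h,u^d)$, and

$$\nu=1-\omega,\qquad \sigma=\mathbb P\operatorname{div}\tau,\qquad |a|_r=\|a\|_{\dot B^r_{2,1}},$$

where $\mathbb P$ is the Leray projector. We call data *admissible* if $u_0\in\dot B^{d/2-1}_{2,1}$ is divergence free and $\tau_0\in\dot B^{d/2}_{2,1}$ is symmetric.

Besides elementary Littlewood–Paley theory [BCD], we use one external result, due to Chemin and Masmoudi [CM] (see also [FZ, §4]): *for admissible data there is $T>0$ such that (1) has a unique solution in*

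$$\mathcal E_T=\big(\widetilde C_T\dot B^{d/2-1}_{2,1}\cap L^1_T\dot B^{d/2+1}_{2,1}\big)\times\big(\widetilde C_T\dot B^{d/2}_{2,1}\cap L^1_T\dot B^{d/2}_{2,1}\big).$$

### Previous results

Global existence for small critical data was proved in [CM] for small $\omega$, and by Zi, Fang and Zhang [ZFZ] for all $\omega$ in an $L^p$ framework. See also Shang [S], and [CH, Z] for the undamped system. Fang and Zi [FZ] obtained a solution in $\mathcal E_\infty$ when, for a large constant $C_0$,

$$C_0\nu^{-9}\big(|u_0^h|_{d/2-1}+\omega|u_0^d|_{d/2-1}+|\tau_0|_{d/2}\big)\exp\big(C_0\nu^{-12}|u_0^d|_{d/2-1}^2\big)\le1.\tag{2}$$

(The index on $\tau_0$ is the one used in their proof.) Thus $u_0^d$ can be large only if $\omega$ is small. Moreover, all these results concern data that are small in $\dot B^{-1}_{\infty,\infty}\times L^\infty$. For (2) this follows from (3) below.

De Anna and Paicu [DP] allow large data when $d=2$, provided the coupling and $|\alpha|$ are small in terms of the data. Constantin and Kliegl [CK] allow large two-dimensional data, and Liang, Li and Zhai [LLZ] allow large divergence-free stresses, but both add diffusion to the stress equation.

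### New results

Let $a_q=\dot\Delta_qa$ be the dyadic blocks. We use the Besov–Morrey norms [KY]

$$\|a\|_{\mathcal M}=\sup_{x_0,R}R^{-1/2}\|a\|_{L^2(B(x_0,R))},\qquad \|a\|_r=\sum_q2^{qr}\|a_q\|_{\mathcal M},\qquad s=\frac{d-1}2.$$

The quantity $\|u\|_{s-1}+\|\tau\|_s$ is critical. We have

$$\|a\|_{\mathcal M}^2\le2\sup_{x_d}\|a(\cdot,x_d)\|_{L^2}^2\lesssim\|a\|_{L^2}\|\partial_da\|_{L^2}.$$

For a divergence-free field $v$ we also have $\partial_dv^d=-\operatorname{div}_hv^h$. As in T. Zhang's inequality quoted in [FZ, §2], it follows that

$$\|a\|_r\lesssim|a|_{r+1/2},\qquad \|v\|_{s-1}^2\lesssim|v^h|_{d/2-1}\,|v|_{d/2-1}.\tag{3}$$

**Theorem 1.** *Let $d\ge2$, $\alpha\in[-1,1]$, $\omega\in(0,1)$. There are $c,C>0$, depending only on $d$, such that admissible data with*

$$\|u_0\|_{s-1}+\|\sigma_0\|_{s-1}\le c\,\nu^3\exp(-C\nu^{-3}\|\tau_0\|_s)\tag{4}$$

*generate a unique global solution in $\mathcal E_\infty$. In particular, after changing $c$ and $C$, it suffices that*

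$$|u_0^h|_{d/2-1}|u_0|_{d/2-1}+|\sigma_0^h|_{d/2-1}|\sigma_0|_{d/2-1}\le c\,\nu^6\exp(-C\nu^{-3}|\tau_0|_{d/2}).\tag{5}$$

Under (2), both $|\tau_0|_{d/2}$ and the left side of (5) are $O(\nu^9/C_0)$. So Theorem 1 contains the theorem of [FZ], uniformly in $\omega$. It requires no smallness of $\omega u_0^d$ or of $\tau_0$, and the exponential in $u_0^d$ is replaced by a product.

Our main result allows the velocity, the stress and the elastic force all to be large, even in the weaker norms.

**Theorem 2.** *Let $\omega\in(0,1)$. Assume either $d=2$ and $\alpha\in[-1,1]$, or $d\ge3$ and $\alpha=1$. For every $M>0$ there is $\varepsilon=\varepsilon(M,\omega,\alpha,d)>0$ such that admissible data with*

$$\|u_0\|_{s-1}+\|\tau_0\|_s\le M,\qquad \|u_0^h\|_{s-1}+\|\sigma_0^h\|_{s-1}+\|\partial_d\tau_0\|_{s-1}\le\varepsilon\tag{6}$$

*generate a unique global solution in $\mathcal E_\infty$. For $d=2$ the term $\sigma_0^h$ may be omitted.*

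**Corollary 3.** *Let $d,\alpha,\omega$ be as in Theorem 2, and put $a^\delta(x)=a(x_h,\delta x_d)$. Let $\Psi$ be an $\mathbb R^{d-1}$-valued Schwartz function. Let $\Sigma$ be a symmetric Schwartz tensor whose horizontal block $\Sigma^{hh}$ is a scalar function times the identity, which is no restriction if $d=2$. For all small $\delta>0$, the data*

$$u_0=(-\partial_d\Psi^\delta,\ \operatorname{div}_h\Psi^\delta),\qquad \tau_0=\Sigma^\delta$$

*generate a global solution. Both $\|u_0\|_{\dot B^{-1}_{\infty,\infty}}$ and $\|\tau_0\|_{L^\infty}$ can be arbitrarily large.*

These data lie outside the small-data theory in every space $\dot B^{d/p-1}_{p,1}\times\dot B^{d/p}_{p,1}$. To our knowledge no such result was known for (1) with arbitrary parameters. For Navier–Stokes, slowly varying large data go back to Chemin and Gallagher [CG].

We do not claim Theorem 2 for $d\ge3$ and $\alpha\ne1$. In that case the second normal stress of a parallel flow generally drives horizontal motion.

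## 2. Tools

For $L\ge1$ put $|x|_L=(|x_h|^2+L^{-2}x_d^2)^{1/2}$ and

$$\|a\|_{\mathcal M_L}=\sup_{x_0,R}(LR)^{-1/2}\|a\|_{L^2(\{|x-x_0|_L<R\})}.$$

Thus $\mathcal M_1=\mathcal M$. Each of these ellipsoids is covered by $CL$ balls of radius $R$, so $\|a\|_{\mathcal M_L}\lesssim\|a\|_{\mathcal M}$. For large $L$ this norm is almost invariant under vertical shear.

Below, $(E,r)$ is $(L^2,d/2)$ or $(\mathcal M_L,s)$. **Implicit constants never depend on $L$.** On a time interval $I=[t_0,t]$ we write $\int=\int_I$ and

$$\|a\|_{\rho,E}=\sum_q2^{q\rho}\|a_q\|_E,\qquad \|a\|^*_{\rho,E}=\sum_q2^{q\rho}\sup_I\|a_q\|_E.$$

We omit $E$ when $E=\mathcal M$, and write $\|\cdot\|_\infty$ for the $L^\infty$ norm. Convolution with $L^1$ kernels and multiplication by bounded functions act on $E$ with the usual bounds. Hence the standard estimates for multipliers and for the heat semigroup on dyadic blocks hold in $E$.

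**Lemma 4.**

(a) $\|a_q\|_\infty\lesssim2^{qs}\|a_q\|_{\mathcal M}$ and $\|\dot\Delta_q(ab)\|_{\mathcal M}\lesssim2^{qs}\|a\|_{\mathcal M}\|b\|_{\mathcal M}$. In particular $\|a\|_\infty\lesssim\|a\|_s$.

(b) $\|a\|_\infty\lesssim\|a\|_{s,\mathcal M_L}+L\|\partial_da\|_{s-1}$.

(c) A Fourier multiplier with symbol $\mu$ supported in $\{|\xi|\lesssim\lambda\}$ has norm $\lesssim\|\mu\|_\infty+\lambda\|\nabla\mu\|_\infty$ on $\mathcal M$.

*Proof.* By scaling it suffices to work at frequency one.

(a) The first bound follows from $\int_{B_R}|a|\lesssim R^{(d+1)/2}\|a\|_{\mathcal M}$ and the decay of the convolution kernel. For the second, normalize $\|a\|_{\mathcal M}=\|b\|_{\mathcal M}=1$, so that $\int_{B_R}|ab|\le R$. Then $\|\dot\Delta_0(ab)\|_\infty\lesssim1$ and $\int_{B_R}|\dot\Delta_0(ab)|\lesssim R$. Multiply these two bounds.

(b) The block $a_0$ differs from its average $L^{-1}\int_0^La_0(x-\theta e_d)\,d\theta$ by at most $L\|\partial_da_0\|_\infty$. The average is the convolution of $a_0$ with a kernel bounded by $CL^{-1}(1+|y|_L)^{-d-1}$. Now use $\int_{|y-x|_L<R}|a_0|\lesssim LR^{(d+1)/2}\|a_0\|_{\mathcal M_L}$ and (a).

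(c) Let $R\ge1$ and $w=1+|x-x_0|^2/R^2$. By Plancherel the multiplier has the stated bound on $L^2(w\,dx)$, and by duality on $L^2(w^{-1}dx)$. Since $\int w^{-1}|a|^2\lesssim R\|a\|_{\mathcal M}^2$, this handles balls of radius $R\ge1$. Smaller balls are handled by the fact that a band-limited function is bounded by its uniformly local $L^2$ norm. ∎

Bony's decomposition gives, as usual,

$$\|ab\|_{r,E}\lesssim\|a\|_\infty\|b\|_{r,E}+\|b\|_\infty\|a\|_{r,E}.\tag{7}$$

**Lemma 5.** (a) Let $P$ be a smooth homogeneous multiplier of degree $n\in\{0,1\}$. Then

$$\sum_q2^{q(r-n)}\Big(\|[\dot\Delta_qP,u\cdot\nabla]\tau\|_E+\min(1,2^{-q})\|\dot\Delta_qP(u\cdot\nabla\tau)\|_E\Big)\lesssim\mathcal T_E,$$

where

$$\mathcal T_E=\sum_{k=1}^d\Big(\|u^k\|_{W^{1,\infty}}\|\partial_k\tau\|_{r-1,E}+\|u^k\|_{r+1,E}\|\partial_k\tau\|_{\dot B^{-1}_{\infty,\infty}}\Big).$$

Moreover $\mathcal T_{\mathcal M_L}\lesssim\mathcal T:=\sum_k(\|u^k\|_s+\|u^k\|_{s+1})\|\partial_k\tau\|_{s-1}$.

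(b) Put $Q_k=\|\partial_da\|_{s-1-k}\|b\|_{s+k}+\|a\|_{s+k}\|\partial_db\|_{s-1-k}$. For $N\ge1$ and $k\in\{0,1\}$,

$$\|\partial_d(ab)\|_{s-1}\lesssim Q_0+NQ_k+2^{-N}\|a\|_s\|b\|_s.$$

*Proof.* (a) Let $a=u^k$ and $b=\partial_k\tau$, and split $a=\dot S_{q-3}a+a^>$. With the first piece, only the blocks $b_j$ with $|j-q|\le3$ contribute. They give $C2^{q(n-1)}\|\nabla a\|_\infty\|b_j\|_E$ in the commutator, by the mean value theorem, and $C2^{qn}\|a\|_\infty\|b_j\|_E$ in the product. For the second piece,

$$\|\dot\Delta_qP(a^>b)\|_E\lesssim2^{qn}\sum_{j\ge q-3}2^j\|a_j\|_E\|b\|_{\dot B^{-1}_{\infty,\infty}},\qquad \|a^>Pb_q\|_E\lesssim2^{q(n-1)}\|\nabla a\|_\infty\|b_q\|_E.$$

The first bound holds because only frequencies $\lesssim2^j$ of $b$ contribute to $\dot\Delta_q(a_jb)$. Sum in $q$, using $r>0$. The last assertion follows from Lemma 4(a).

(b) By Leibniz' rule and Lemma 4(a), the paraproducts contribute $CQ_0$. Consider a remainder term $\dot\Delta_q\partial_d(a_jb_{j'})$, where $|j-j'|\le1$ and $q\le j+4$.

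If $q\ge j-N$, use Leibniz' rule and Lemma 4(a). The resulting weight is $2^{q(2s-1)}\lesssim2^{j(2s-1)}$, since $2s\ge1$. These terms contribute $CNQ_k$.

If $q<j-N$, bound $\partial_d$ by $C2^q$ and use $\sum_{q<j-N}2^{2qs}\lesssim2^{-N}2^{2js}$. ∎

For a symmetric tensor $G$ we have $(\mathbb P\operatorname{div}G)^i=\partial_kG^{ik}-\partial_i\Delta^{-1}\partial_k\partial_lG^{kl}$. Therefore

$$\begin{aligned}\|(\mathbb P\operatorname{div}G)^h\|_{s-1}&\lesssim\|G^{hh}\|_s+\|\partial_dG\|_{s-1},\\ \|(\mathbb P\operatorname{div}G)^d-\operatorname{div}_hG^{hd}\|_{s-1}&\lesssim\|\partial_dG\|_{s-1}.\end{aligned}\tag{8}$$

If $G^{hh}$ is scalar, the term $\|G^{hh}\|_s$ can be dropped, by replacing $G$ with $G-G^{11}\mathrm{Id}$. This is always so for $d=2$, which gives the last sentence of Theorem 2.

**Transport.** Let $D_t=\partial_t+u\cdot\nabla$, and set

$$k_{L^2}=0,\qquad k_{\mathcal M_L}=C\big(L^{-1}\|\nabla u\|_\infty+L\|\nabla u^h\|_\infty\big).$$

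If $a\in C(I;E)$ solves $(D_t+\mu)a=F$, then

$$\|a(t)\|_E\le e^{-\mu(t-t_0)}\|a(t_0)\|_E+\int e^{-\mu(t-t')}\big(\|F\|_E+k_E\|a\|_E\big)dt'.\tag{9}$$

Indeed, since $\partial_du^d=-\operatorname{div}_hu^h$, the number $k_{\mathcal M_L}$ bounds the Lipschitz constant of $u$ for the norm $|\cdot|_L$. The flow preserves measure, so composition with it increases the $E$ norm by a factor at most $\exp\int k_E$. Apply Duhamel's formula on a partition of $I$ and let the mesh tend to zero.

**Weighted heat estimate.** Let $v_t-\nu\Delta v=F$, and let $m(t)\ge0$ be absolutely continuous. The standard heat estimate for $mv$ reads

$$\|mv\|^*_{r-1,E}+\nu\!\int\! m\|v\|_{r+1,E}\lesssim\|mv(t_0)\|_{r-1,E}+\int\!\big(|m'|\|v\|_{r-1,E}+m\|F\|_{r-1,E}\big).\tag{10}$$

We will take $m$ to be a majorant of the stress. This converts products of $\nabla u$ with a large stress into Gronwall terms.

## 3. The coupled linear estimate and continuation

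With $f=-\mathbb P\operatorname{div}(u\otimes u)$, system (1) gives, as in [ZFZ, FZ],

$$u_t-\nu\Delta u-\sigma=f,\qquad \sigma_t+\sigma-\omega\Delta u=-\mathbb P\operatorname{div}(u\cdot\nabla\tau+g).$$

**Lemma 6.** Let $v,y$ have spectrum in $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$ and solve

$$v_t-\nu\Delta v-y=F,\qquad y_t+y-\omega\Delta v=H.$$

Then, with all norms in $E$,

$$\sup_I(\|v\|+\nu\|y\|)+\nu\lambda^2\!\int\|v\|\le K\mathcal R,$$

$$\mathcal R=\|v(t_0)\|+\|y(t_0)\|+\int\big(\|F\|+\min(1,\lambda^{-1})\|H\|+\|H+u\cdot\nabla y\|+k_E\|y\|\big).$$

Here $K=K(d,\nu)$. For $E=\mathcal M$ one can take $K=C(d)\nu^{-1/2}$.

*Proof.* *High frequencies: $\nu\lambda\ge N_0$, with $N_0=N_0(d)$ large.* We use an effective velocity as in [H], namely $z=v+\nu^{-1}\Delta^{-1}y$. It satisfies

$$z_t-\nu\Delta z=F+\nu^{-1}\omega z+\nu^{-1}\Delta^{-1}(H-\nu^{-1}y),\qquad (D_t+\nu^{-1})y=\omega\Delta z+H+u\cdot\nabla y.$$

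Put $\mathcal Z=\sup\|z\|+\nu\lambda^2\int\|z\|$ and $\mathcal Y=\nu\sup\|y\|+\int\|y\|$. The heat estimate and (9) give

$$\mathcal Z\lesssim\mathcal R+(\nu\lambda)^{-2}(\mathcal Z+\mathcal Y),\qquad \mathcal Y\lesssim\mathcal R+\mathcal Z.$$

For large $N_0$ we get $\mathcal Z+\mathcal Y\lesssim\mathcal R$. This implies the claim, since $\nu^{-1}\lambda^{-2}\le\nu$.

*Low frequencies: $\lambda\le1/16$.* Let $\rho=|\xi|\le1/4$. The symbol of the system has trace $-(1+\nu\rho^2)$, determinant $\rho^2$ and discriminant at least $3/4$. Its eigenvalues are $-\mu$ and $-\rho^2/\mu$, where $\mu\in[\frac12,2]$. Both $\mu$ and the spectral projectors are smooth in $(\rho^2,\nu)$. So the localized semigroup has norm at most $Ce^{-c\lambda^2t}$, and Duhamel's formula gives the claim.

*Intermediate frequencies.* In the variables $(\hat v,\hat y/\rho)$ the symbol is

$$A=\begin{pmatrix}-\nu\rho^2&\rho\\-\omega\rho&-1\end{pmatrix}=-\frac\beta2\mathrm{Id}+B,\qquad \beta=1+\nu\rho^2,\qquad B^2=\Big(\frac{\beta^2}4-\rho^2\Big)\mathrm{Id}.$$

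In this range $\beta+|B|\lesssim\rho$. If $\rho\ge\beta$, the sine–cosine formula shows that $e^{tB}$ is bounded. If $\rho\le\beta\lesssim\rho$, then $|e^{tB}|\lesssim(1+\beta t)e^{(1/2-c)\beta t}$. In both cases $|e^{tA}|\lesssim e^{-c\beta t}$.

Since $\lambda^j|\nabla_\xi^jA|\lesssim\lambda\lesssim\nu^{-1/2}\beta$, differentiating by Duhamel's formula gives

$$\lambda^j|\nabla^j_\xi e^{tA}|\lesssim(1+\lambda t)^je^{-c\beta t}\lesssim\nu^{-j/2}e^{-c'(1+\nu\lambda^2)t}.$$

Taking $j\le d+1$ bounds the $L^1$ norm of the localized kernel by $K(d,\nu)e^{-c'(1+\nu\lambda^2)t}$. On $\mathcal M$, Lemma 4(c) needs only $j\le1$ and gives $K=C\nu^{-1/2}$. Conclude by Duhamel's formula and $\nu\lesssim\lambda^{-1}\lesssim1$. ∎

Summing over blocks with Lemma 5(a), we obtain for each component $i$

$$\begin{aligned}&\|u^i\|^*_{r-1,E}+\nu\|\sigma^i\|^*_{r-1,E}+\nu\!\int\|u^i\|_{r+1,E}\\&\quad\lesssim K\Big[\|(u^i,\sigma^i)(t_0)\|_{r-1,E}+\int\big(\|f\|_{r-1,E}+\|(\mathbb P\operatorname{div}g)^i\|_{r-1,E}+\mathcal T_E+k_E\|\sigma^i\|_{r-1,E}\big)\Big].\end{aligned}\tag{11}$$

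For $P$ as in Lemma 5, put

$$G_P=\|P(2\omega D-g)\|_{r-n,E}+k_E\|P\tau\|_{r-n,E}+C\mathcal T_E.$$

Applying (9) to $P\tau_q$ gives

$$\begin{aligned}\|P\tau(t)\|_{r-n,E}&\le e^{-(t-t_0)}\|P\tau(t_0)\|_{r-n,E}+\int e^{-(t-t')}G_P\,dt',\\ \|P\tau\|^*_{r-n,E}+\int\|P\tau\|_{r-n,E}&\lesssim\|P\tau(t_0)\|_{r-n,E}+\int G_P.\end{aligned}\tag{12}$$

On $[0,t]$ define

$$X_E(t)=\|u\|^*_{r-1,E}+\|\tau\|^*_{r,E}+\int(\|u\|_{r+1,E}+\|\tau\|_{r,E}),\qquad V(t)=\int(\|\nabla u\|_\infty+\|u\|_\infty^2),$$

and let $X=X_{\mathcal M}$. By (3), these quantities are finite and continuous before the maximal time $T_{\max}$.

**Proposition 7.** For $E=L^2$ or $\mathcal M$,

$$X_E(T)\le C\big(d,\nu,\|\tau_0\|_\infty,V(T)\big)X_E(0),$$

with $C$ nondecreasing in its last two arguments. If $V$ is bounded on $[0,T_{\max})$, the solution is global and belongs to $\mathcal E_\infty$.

*Proof.* Constants here may depend on the listed quantities. Integration along trajectories gives $\|\tau\|_\infty\le m$, where

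$$m'+m=C(d)\|\nabla u\|_\infty(1+m),\qquad m(0)=\|\tau_0\|_\infty.$$

This equation gives $\sup m+\int(m+|m'|)\lesssim1$. Add a large multiple of (11) to (12) with $P=\mathrm{Id}$, and use (7):

$$X_E(t)\lesssim X_E(0)+\int\Big(\|\nabla u\|_\infty X_E+\|u\|_\infty(\|u\|_{r,E}+\|\tau\|_{r,E})+m\|u\|_{r+1,E}\Big).$$

By (10),

$$\int m\|u\|_{r+1,E}\lesssim X_E(0)+\int(m+|m'|)X_E+\int\|u\|_\infty\|u\|_{r,E}.$$

By interpolation and Young's inequality,

$$\|u\|_\infty(\|u\|_{r,E}+\|\tau\|_{r,E})\le\eta(\|u\|_{r+1,E}+\|\tau\|_{r,E})+C_\eta\|u\|_\infty^2X_E.$$

Absorb the $\eta$ term and apply Gronwall's lemma. This proves the bound.

Suppose $V$ is bounded and $T_{\max}<\infty$. The equations show that each dyadic block converges in $L^2$ as $t\uparrow T_{\max}$. The bound on the starred norms then gives convergence in the data space. Local existence extends the solution, a contradiction. ∎

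## 4. Proof of Theorem 1

Here constants depend only on $d$. Let $\delta=\|u_0\|_{s-1}+\|\sigma_0\|_{s-1}$, $M=\|\tau_0\|_s$, and

$$Y(t)=\|u\|^*_{s-1}+\nu\|\sigma\|^*_{s-1}+\nu\int_0^t\|u\|_{s+1}.$$

Then $\int\|f\|_{s-1}\lesssim\int\|u\|_s^2\le Y^2/\nu$. Also

$$G_{\mathrm{Id}}\lesssim\|u\|_{s+1}+(\|u\|_s+\|u\|_{s+1})\|\tau\|_s.\tag{13}$$

As long as $Y\le\nu$, we have $\int_{t'}^t(\|u\|_s+\|u\|_{s+1})\le1+\sqrt{t-t'}$. Hence (12) and Gronwall's lemma give

$$\|\tau(t)\|_s\lesssim Me^{-t/2}+n(t),\qquad n(t)=\int_0^te^{-(t-t')/2}\|u\|_{s+1}dt',\qquad \|n\|_{L^1\cap L^\infty(0,t)}\lesssim Y/\nu.$$

Insert this in (11), using $\|u\|_s\le\|u\|_{s-1}+\|u\|_{s+1}$:

$$Y\lesssim\nu^{-1/2}\Big(\delta+\nu^{-2}Y^2+M\int_0^te^{-t'/2}(Y+\|u\|_{s+1})\,dt'\Big).$$

By (10) with $m=e^{-t/2}$,

$$\nu\int_0^te^{-t'/2}\|u\|_{s+1}dt'\lesssim\delta+\nu^{-1}Y^2+\nu^{-1}\int_0^te^{-t'/2}Y\,dt'.$$

Since $Y$ is nondecreasing, Gronwall's lemma yields

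$$Y\le\Lambda\nu^{-1/2}(\delta+\nu^{-2}Y^2),\qquad \Lambda=C\exp(C\nu^{-5/2}M)\ge1.$$

Condition (4) ensures $\delta\le\nu^3/(8\Lambda^2)$. Then $Y$ starts below $\nu^{5/2}/(2\Lambda)$ and cannot reach that value. So $V\lesssim(Y+Y^2)/\nu$ stays bounded, and Proposition 7 applies. Finally, (5) implies (4) by (3), because $\sigma_0$ is divergence free. ∎

## 5. Theorem 2: reduction, and the case $\alpha=1$

From now on constants may depend on $d,\alpha,\omega$. We prove the following statement.

**Claim.** *There is $M_*=M_*(M)\ge M$ with this property. For every $\Gamma$, if $\varepsilon$ is small enough depending on $M$ and $\Gamma$, then for all $T<T_{\max}$,*

$$X(T)\le\Gamma\ \Longrightarrow\ X(T)\le M_*.$$

Theorem 2 follows by taking $\Gamma=M_*+1$ and using continuity and Proposition 7.

Assume $X(T)\le\Gamma$. We write $o(1)$ for a quantity that tends to zero with $\varepsilon$ when $\Gamma$ and the other parameters are fixed, uniformly in the solution and in $T$. We write $\mathfrak e=\mathfrak e(t)$ for any nonnegative function with $\int_0^T\mathfrak e=o(1)$. Constants are independent of $\Gamma$ unless written $C_\Gamma$.

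**Lemma 8.** On $[0,T]$,

$$A:=\|(u^h,\sigma^h,\partial_d\tau)\|^*_{s-1}+\int\big(\|u^h\|_{s+1}+\|\partial_d\tau\|_{s-1}\big)=o(1),$$

and

$$\|f\|_{s-1}+\|\partial_d(\tau\otimes\nabla u)\|_{s-1}+\mathcal T\le\mathfrak e.\tag{14}$$

*Proof.* Define $m$ by $m'+m=G_{\mathrm{Id}}$, $m(0)=\|\tau_0\|_s$, and put

$$\phi=m+|m'|+\|u\|_{s+1}+\|u\|_s^2.$$

By (12) and (13), $\|\tau\|_s\le m\le C_\Gamma$ and $\int_0^T\phi\le C_\Gamma$.

Incompressibility gives $\|\partial_du\|_\rho\lesssim\|u^h\|_{\rho+1}$ for every $\rho$. The only term of $\operatorname{div}(u\otimes u)$ without a factor $u^h$ is $\partial_d(u^du^d)$. Use (7) and Lemma 5(b), with $k=1$ in the first line below and $k=0$ in the second:

$$\begin{aligned}\|f\|_{s-1}&\lesssim\|u\|_s\|u^h\|_s+N\|u\|_{s+1}\|u^h\|_{s-1}+2^{-N}\|u\|_s^2,\\ \|\partial_d(\tau\otimes\nabla u)\|_{s-1}&\lesssim N\big(m\|u^h\|_{s+1}+\|u\|_{s+1}\|\partial_d\tau\|_{s-1}\big)+2^{-N}m\|u\|_{s+1},\\ \mathcal T&\lesssim m(\|u^h\|_{s-1}+\|u^h\|_{s+1})+(\|u\|_s+\|u\|_{s+1})\|\partial_d\tau\|_{s-1}.\end{aligned}\tag{15}$$

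By (8), $\|(\mathbb P\operatorname{div}g)^h\|_{s-1}$ obeys the second bound as well. For $d=2$ this is immediate. For $\alpha=1$ we have

$$g^{ij}=-\partial_ku^i\,\tau^{kj}-\partial_ku^j\,\tau^{ik},\tag{16}$$

so $\|g^{hh}\|_s\lesssim m\|u^h\|_{s+1}$.

Now let $A(t)$ be the quantity in the statement, taken over $I=[t_0,t]$, and let

$$B(t)=\|mu^h\|^*_{s-1}+\int m\|u^h\|_{s+1}.$$

Add a large multiple of (11) for $i<d$ to (12) with $P=\partial_d$. Separately, apply (10) to $u^h$. Treat the terms $\|u\|_s\|u^h\|_s$ and $\|u\|_s\|\partial_d\tau\|_{s-1}$ by Young's inequality, as in Proposition 7. This gives

$$A\le C_\Gamma\Big(A(t_0)+2^{-N}+NB+N\!\int\!\phi A\Big),\qquad B\le C_\Gamma\Big(A(t_0)+2^{-N}+\int\!\phi\,(A+NB)\Big).$$

Substitute the second inequality in the first and apply Gronwall's lemma:

$$A+NB\le C_\Gamma N\big(A(t_0)+2^{-N}\big)\exp\Big(C_\Gamma N\int\phi\Big).$$

Suppose $C_\Gamma\int\phi\le\frac14\log2$ and $A(t_0)\le a\le\frac12$. Choosing $2^{-N}=a$ gives $A(t)\le C_\Gamma'a^{1/2}$. The interval $[0,T]$ is a union of such intervals, whose number is bounded in terms of $\Gamma$. Iteration gives $A=o(1)$. Then (14) follows from (15) by letting $N\to\infty$ slowly as $\varepsilon\to0$. ∎

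Let $a(\varepsilon)\to0$ be the resulting bound for $A$. Fix $L=a(\varepsilon)^{-1/2}$ and abbreviate $\|\cdot\|'_\rho=\|\cdot\|_{\rho,\mathcal M_L}$. Then

$$LA=o(1),\qquad \int_0^Tk_{\mathcal M_L}=o(1).$$

On $I=[t_0,t]$ put

$$U=\|(u^d,\sigma^d)\|^*_{s-1,\mathcal M_L}+\int\|u^d\|'_{s+1}.$$

For any fixed linear map $\ell$ on matrices, (8), (11), (12) and (14) give

$$U\lesssim X(t_0)+\int\|g^{hd}\|'_s+o(1),\tag{17}$$

$$\|\ell\tau(t)\|'_s\lesssim e^{-(t-t_0)}X(t_0)+\int e^{-(t-t')}\|\ell(2\omega D-g)\|'_s\,dt'+o(1).\tag{18}$$

Lemma 4(b) and interpolation give

$$\begin{gathered}\|\ell\tau\|_\infty\lesssim\|\ell\tau\|'_s+o(1),\qquad \|\nabla u\|_\infty\lesssim\|u^d\|'_{s+1}+\mathfrak e,\\ V(t)-V(t_0)\lesssim U+U^2+o(1).\end{gathered}\tag{19}$$

**Proof of the Claim for $\alpha=1$.** Take $t_0=0$. By (16) and Lemma 8,

$$\|(2\omega D-g)^{hh}\|_s+\|g^{hd}+\tau^{hh}\nabla_hu^d\|_s\lesssim(1+\|\tau\|_s)\|u^h\|_{s+1}\le\mathfrak e.$$

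So (18) and (19) give $\|\tau^{hh}\|_\infty+\|\tau^{hh}\|'_s\lesssim Me^{-t}+o(1)$. Apply (17), (7) and (19), and then (10) with $m=e^{-t}$:

$$U(t)\lesssim M+M\int_0^te^{-t'}\|u^d\|'_{s+1}dt'+o(1)\lesssim M+M^2+M\int_0^te^{-t'}U\,dt'+o(1).$$

For small $\varepsilon$, Gronwall's lemma bounds $U(T)$ in terms of $M$ alone. By (19) and Proposition 7, the same is true of $V(T)$ and $X(T)$. ∎

For $d=2$, the substitution $\tau\mapsto\tau-(\operatorname{tr}\tau)\mathrm{Id}$ preserves $\sigma$ and changes $\alpha$ into $-\alpha$. This follows from the identity $D\tau+\tau D=(\operatorname{tr}\tau)D+(D:\tau)\mathrm{Id}$. Hence the case $d=2$, $\alpha=-1$ is also proved.

## 6. Theorem 2: the case $d=2$, $|\alpha|<1$

Here $s=\frac12$, and even exactly parallel flows obey a nonlinear system. We show that the solution becomes small in $L^\infty$ after a time depending only on its critical norm. The variables below come from the theory of one-dimensional shear flows [GS, MNP]. The localized energy argument is in the spirit of [GaS].

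### 6.1 Equations and finite-time bounds

Set $\kappa=\sqrt{1-\alpha^2}$ and

$$\gamma=\partial_1u^2,\quad b=\tau^{12},\quad Z=\tfrac{1-\alpha}2\tau^{22}-\tfrac{1+\alpha}2\tau^{11},\quad \zeta=b+iZ/\kappa,\quad F=\nu\gamma+b.$$

Every entry of $\nabla u$ other than $\gamma$ is, up to sign, a derivative of $u^1$. Modulo terms containing such derivatives,

$$g^{11}=(1-\alpha)\gamma b,\qquad g^{22}=-(1+\alpha)\gamma b,\qquad g^{12}=Z\gamma.$$

By Lemma 8 and (8), we therefore have $\|g^{12}-Z\gamma\|_s\le\mathfrak e$ and

$$\begin{aligned}(D_t+1)\zeta&=\omega\gamma+i\kappa\gamma\zeta+r_1,&\|r_1\|_s&\le\mathfrak e,\\ u^2_t-\nu\Delta u^2&=\partial_1b+r_2,&\|r_2\|_{s-1}&\le\mathfrak e,\\ \gamma_t-\nu\Delta\gamma&=\Delta b+r_3,&\|r_3\|_{s-2}&\le\mathfrak e.\end{aligned}\tag{20}$$

It follows that

$$F_t-\nu\Delta F+F=(1-Z)\gamma+\Re r_1+\nu r_3-u\cdot\nabla b.$$

The semigroup $\mathcal K(t)=e^{-t}e^{\nu t\Delta}$ satisfies

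$$\int_0^\infty\|\mathcal K(t)a\|_\infty dt\lesssim\sum_q2^{qs}\min(1,4^{-q})\|a_q\|_{\mathcal M}.\tag{21}$$

The right side is at most each of $\|a\|_s$, $\|a\|_{s-1}$ and $\|a\|_{s-2}$. For $a=u\cdot\nabla b$ it is at most $C\mathcal T$, by Lemma 5(a). Hence

$$F(t)=\mathcal K(t)F(0)+\int_0^t\mathcal K(t-t')[(1-Z)\gamma]\,dt'+r_4,\qquad \|r_4\|_\infty\le\mathfrak e.\tag{22}$$

The function $\chi=\zeta-i\omega/\kappa$ solves $(D_t+1)\chi=i\kappa\gamma\chi-i\omega/\kappa+r_1$. Since $\gamma$ is real,

$$\sup_t\|\zeta(t)\|_\infty\lesssim1+\|\zeta(0)\|_\infty+o(1).\tag{23}$$

Both (22) and (23) hold with any initial time in place of $0$.

For small $\varepsilon$, (21)–(23) and $\nu\gamma=F-b$ give

$$\int_0^t\|\gamma\|_\infty\le C_M\Big(1+t+\int_0^t\!\int_0^{t'}\|\gamma\|_\infty\Big).$$

The second equation of (20) and the bound on $b$ give $\|u^2\|_{L^2(0,t;L^\infty)}\le C_M(1+t)$. By Gronwall's lemma, Lemma 8 and Proposition 7,

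$$V(t)+X(t)\le\Theta(M,t)\qquad(t\le T),\tag{24}$$

where $\Theta$ is nondecreasing in $t$ and independent of $\Gamma$.

### 6.2 Uniform relaxation

**Lemma 9.** Given $M',\eta>0$, there is $T_*(M',\eta)\ge1$, independent of $\Gamma$, with the following property. Let $T'\ge T_*$, and let $\varepsilon$ be small depending on $M',\eta,\Gamma,T'$. If $\|u(t_0)\|_{s-1}+\|\tau(t_0)\|_s\le M'$, then

$$\|\zeta(t)\|_\infty+\int_{t-1}^t\|\gamma\|_\infty\le\eta\tag{25}$$

whenever $t_0+T_*\le t\le\min(t_0+T',T)$.

*Proof.* Put $T''=\min(T',T-t_0)$, shift $t_0$ to $0$, and work on $[0,T'']$. Constants $C$ may depend on $M'$, but not on $\Gamma$ or $T'$.

*Step 1: removing the part of infinite energy.* Let $\zeta^\flat=e^{-t}\dot S_0\zeta(0)$ and $\zeta^\sharp=\zeta-\zeta^\flat$, with real parts $b^\flat$ and $b^\sharp$. Then

$$\|\zeta^\sharp(0)\|_{\mathcal M}\le C,\qquad \|\zeta^\flat\|_\infty\le Ce^{-t},\qquad \|u\cdot\nabla\zeta^\flat\|_\infty\le\mathfrak e.$$

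The last bound uses the smallness of $u^1$ and $\partial_2\tau$ from Lemma 8. Define $\gamma^\flat$ and $\psi$ by

$$(\partial_t-\nu\Delta)\gamma^\flat=\Delta b^\flat,\quad\gamma^\flat(0)=\gamma(0);\qquad (\partial_t-\nu\Delta)\psi=b^\sharp,\quad\psi(0)=0.$$

The function $b^\flat$ has only low frequencies and decays like $e^{-t}$. So the heat estimate gives $\|\gamma_q^\flat(t)\|_{\mathcal M}\le C2^{3q/2}e^{-c4^qt}$. Summing in $q$ and using (20),

$$\gamma=\Delta\psi+\gamma^\flat+r_5,\qquad \|\gamma^\flat(t)\|_{\mathcal M}\le Ct^{-3/4},\qquad \|r_5\|_\infty\le\mathfrak e.\tag{26}$$

*Step 2: localized energy.* Fix $R=(1+\Gamma)T'$ and $x_0\in\mathbb R^2$. Let

$$\Phi=R^{-1}e^{-|x-x_0|/R},\qquad \|a\|_\Phi^2=\int_{\mathbb R^2}\Phi|a|^2.$$

Then $|\nabla\Phi|\le\Phi/R$, $\|a\|_\Phi\lesssim\|a\|_{\mathcal M}$ and $\|a\|_\Phi\lesssim R^{1/2}\|a\|_\infty$. Since $R$ is fixed before $\varepsilon$, powers of $R$ can be absorbed in $\mathfrak e$. All bounds below, including the functions $\mathfrak e$, are independent of $x_0$. Put

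$$\mathcal H=\omega\|\nabla\psi\|_\Phi^2+\|\zeta^\sharp\|_\Phi^2,\qquad \mathcal D=\omega\nu\|\Delta\psi\|_\Phi^2+\|\zeta^\sharp\|_\Phi^2.$$

We have $\|\psi_t\|_\Phi\le C\mathcal D^{1/2}$ and

$$(D_t+1)\zeta^\sharp=\omega\gamma+i\kappa\gamma\zeta^\sharp+i\kappa\gamma\zeta^\flat+r_1-u\cdot\nabla\zeta^\flat.$$

Differentiate $\mathcal H$ and integrate by parts. The two terms $\pm\omega\int\Phi\,b^\sharp\Delta\psi$ cancel, and $i\kappa\gamma\zeta^\sharp$ contributes nothing. By (26),

$$\tfrac12\mathcal H'+\mathcal D\le C(R^{-1}+e^{-t})\mathcal H^{1/2}\mathcal D^{1/2}+R^{-1}\|u\|_\infty\mathcal H+(Ct^{-3/4}+\mathfrak e)\|\zeta^\sharp\|_\Phi.$$

Since $\|\zeta^\sharp\|_\Phi^2\le\min(\mathcal H,\mathcal D)$, Young's inequality gives

$$\mathcal H'+\mathcal D\le p\,(1+\mathcal H),\qquad p=C\big(\min(t^{-3/4},t^{-3/2})+R^{-2}+R^{-1}\|u\|_\infty+\mathfrak e\big).$$

We have $\int_0^{T''}\|u\|_\infty\lesssim\Gamma\sqrt{T'}$. So, for small $\varepsilon$, the last three terms of $p$ have integral at most $C/\sqrt{T'}$. Since $\mathcal H(0)\le C$, we obtain

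$$\sup\mathcal H+\int_0^{T''}\!\mathcal D\le C,\qquad \int_{t_1}^{T''}\!\mathcal D\le\mathcal H(t_1)+Ct_1^{-1/2}\quad(1\le t_1\le T'').\tag{27}$$

*Step 3: the remaining dissipation is small.* From (27) and $\psi(0)=0$ we get $\|\psi(t)\|_\Phi\le C\sqrt t$. Integrating by parts, and using $t\le R$,

$$\|\nabla\psi\|_\Phi^2\le\|\psi\|_\Phi\big(\|\Delta\psi\|_\Phi+R^{-1}\|\nabla\psi\|_\Phi\big)\le C(t\mathcal D)^{1/2}+Ct^{-1/2}.$$

Let $4\le S\le T''$. Since $\int\mathcal D\le C$, there is $t_1\in[\sqrt S,S]$ with $t_1\mathcal D(t_1)\le C/\log S$. At that time $\mathcal H(t_1)\le C(\log S)^{-1/2}$. By (27),

$$\int_S^{T''}\mathcal D\le C(\log S)^{-1/2}.\tag{28}$$

The time $t_1$ may depend on $x_0$, but the bound (28) does not.

*Step 4: pointwise bounds.* For $0<h\le R$,

$$|e^{\nu h\Delta}a(x_0)|\le Ch^{-1/4}\|a\|_\Phi+R\|e^{\nu h\Delta}\partial_2a\|_\infty.\tag{29}$$

To see this, compare $e^{\nu h\Delta}a(x_0)$ with its average over a vertical segment of length $R$. The difference is bounded by the last term. The averaged heat kernel is at most $CR^{-1}h^{-1/2}e^{-cy_1^2/h-cy_2^2/R^2}$, and Cauchy–Schwarz gives the first term.

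Apply (29) in (22) with $a=(1-Z)\gamma$. By (23) and (26),

$$\|a\|_\Phi\le C(\mathcal D^{1/2}+t^{-3/4})+\mathfrak e.$$

By Lemma 8, $\|\partial_2a\|_{s-1}\le\mathfrak e$, so (21) handles the last term of (29). Also $\|\mathcal K(t)F(0)\|_\infty\le Ce^{-t}$ for $t\ge1$. Hence, for $t\ge1$,

$$|F(t,x_0)|\le Ce^{-t}+C\int_0^t\frac{e^{-(t-t')}}{(t-t')^{1/4}}\big(\mathcal D(t')^{1/2}+t'^{-3/4}\big)dt'+\mathfrak e(t).$$

Split the integral at $t'=S$, and use Cauchy–Schwarz with (27) and (28) on the term containing $\mathcal D$. Since $x_0$ is arbitrary,

$$\|F(t)\|_\infty\le C(\log S)^{-1/4}+\mathfrak e(t)\qquad(t\ge2S).$$

Finally, $\nu\gamma b=(F-b)b\le|F||\zeta|$. So (20) gives

$$(D_t+1)|\zeta|\le\omega\nu^{-1}|F|+|r_1|.$$

With (23), this yields $\|\zeta(t)\|_\infty\le C(\log S)^{-1/4}+o(1)$ for $t\ge3S$. Since $\nu\gamma=F-b$, we obtain (25) with $T_*=3S+1$ once $S=S(M',\eta)$ is large. If $T''<T_*$ there is nothing to prove. ∎

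### 6.3 Proof of the Claim

Let $\eta=\eta(\alpha,\omega)$ be small, as specified below. Put $T_1=T_*(M,\eta)$ and $M_1=\Theta(M,T_1)$.

Suppose that (25) holds at all times in $I=[T_1,t]$, and let $J=\int_I\|\gamma\zeta\|'_s$. By (17) and (7),

$$U\lesssim M_1+J+o(1),\qquad J\lesssim\eta U+\int_I\|\gamma\|_\infty\|\zeta\|'_s.$$

By (25),

$$\int_{t'}^te^{-(t''-t')}\|\gamma(t'')\|_\infty dt''\lesssim\eta\qquad(t'\in I).$$

Insert (18) for $\ell\tau=\zeta$, whose source is given by (20), and use Fubini's theorem. The result is

$$J\lesssim\eta(M_1+U+J)+o(1).$$

The implicit constants here depend only on $\alpha$ and $\omega$. We can therefore fix $\eta$ so that $U+J\lesssim M_1+1$. By (19), (24) and Proposition 7, there is $M_*\ge\max(M,M_1)$, independent of $\Gamma$, such that

$$\text{(25) on }[T_1,t]\quad\Longrightarrow\quad X(t)\le M_*.\tag{30}$$

For $t\le T_1$ the same bound holds by (24).

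Let $T_2=\max(T_1,T_*(M_*,\eta))$ and $T'=2T_2$. Take $\varepsilon$ small enough for Lemma 9 with $M'=M$ and with $M'=M_*$. We show by induction on $n\ge2$ that (25) holds on $[T_1,nT_2]\cap[0,T]$.

For $n=2$ this is Lemma 9 with $t_0=0$. If it holds for $n$ and $nT_2<T$, then $X(nT_2)\le M_*$ by (30). Lemma 9 with $t_0=(n-1)T_2$ then gives (25) on $[nT_2,(n+1)T_2]\cap[0,T]$. The smallness required of $\varepsilon$ does not depend on $n$.

Hence $X(T)\le M_*$ by (30). This proves the Claim and completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

Let $a$ be a Schwartz function and $0<\delta\le1$. All derivatives of $a^\delta$ are bounded in $L^\infty_{x_d}(L^1\cap L^2)_{x_h}$, uniformly in $\delta$. By Young's and Bernstein's inequalities,

$$\|\dot\Delta_qa^\delta\|_{\mathcal M}\lesssim c_q:=\min(2^{qs},2^{-q(s+1)}),\qquad \|\dot\Delta_q\partial_da^\delta\|_{\mathcal M}\lesssim\min(\delta,2^q)\,c_q.$$

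Using $\min(\delta,2^q)\le\delta^{1/2}2^{q/2}$ and $s\ge\frac12$, we get

$$\|a^\delta\|_s\lesssim1,\qquad \|\partial_da^\delta\|_{s-1}\lesssim\delta^{1/2}.$$

The data are admissible, and the first quantity in (6) is bounded independently of $\delta$. The second is $O(\delta^{1/2})$, where for $\sigma_0^h$ we use (8) and the remark after it. So Theorem 2 applies for small $\delta$.

Finally, $\|\tau_0\|_\infty=\|\Sigma\|_\infty$. As $\delta\to0$, $u_0^d$ converges boundedly and pointwise to $\operatorname{div}_h\Psi(x_h,0)$. Therefore

$$\liminf_{\delta\to0}\|u_0\|_{\dot B^{-1}_{\infty,\infty}}\ge\|\operatorname{div}_h\Psi(\cdot,0)\|_{\dot B^{-1}_{\infty,\infty}}.$$

Both quantities can be made arbitrarily large by the choice of $\Psi$ and $\Sigma$. ∎
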